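\documentclass[a4paper,10pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title{On finite linear and finite regular $L$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dietzel, Mench\'on and Vendramin showed that finite linear $L$-algebras are
counted by Bell numbers and that finite regular $L$-algebras are classified by
Young diagrams of arbitrary dimension. We give short proofs of both theorems
directly from the axioms. The first proof yields an explicit bijection with set
partitions. The second uses neither lattice-ordered groups nor Rump's embedding
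theorem.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{cycloid equation}
\begin{equation}
\label{eq:cycloid}
(x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z)
\end{equation}
is satisfied by intuitionistic implication, and it also governs involutive
set-theoretic solutions of the Yang--Baxter equation \cite{Rump05}. It is the
central axiom of Rump's $L$-algebras \cite{Rump08}.

Dietzel, Mench\'on and Vendramin \cite{DMV} listed the $L$-algebras with at most
eight elements by computer. Guided by their data, they proved two theorems valid
in every size. These two theorems are the subject of this note. We have no simpler
derivation of the machine counts \cite[Theorems 1.1--1.3]{DMV}, and we do not
reprove them.

Write $[n]=\{1,\dots,n\}$, and let $B(n)$ be the number of partitions of $[n]$.

\begin{thm}
\label{thm:linear}
For every $n\geq0$, the isomorphism classes of linear $L$-algebras with $n+1$
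elements are in explicit bijection with the partitions of $[n]$. In particular,
there are $B(n)$ such classes.
\end{thm}

The count is \cite[Theorem 4.5]{DMV}, and an explicit bijection is requested in
\cite[Problem 4.6]{DMV}. The proof in that paper starts from the smallest
invariant element $p$. It establishes four order-theoretic properties, then a
result on adjoining one element, and then iterates this result inside a second
induction. We keep the resulting decomposition into a smaller algebra and a
subset, but we reach it differently. We read off $p$ from the last column of the
multiplication table, after which one application of \eqref{eq:cycloid} gives
what is needed about $p$. The whole table is then given by a single formula, so
that no extension theory is required.

\begin{thm}
\label{thm:regular}
Every infinite-dimensional Young diagram is a finite regular $L$-algebra, and
every finite regular $L$-algebra is isomorphic to such a diagram. Two diagrams
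are isomorphic if and only if they are conjugate.
\end{thm}

This is \cite[Theorem 5.9]{DMV}. There the algebra is placed in a lattice-ordered
group by Rump's embedding theorem \cite[Theorem 4]{Rump08}, and the group is then
identified. We write down the coordinates of an element instead. As with the
exponent of a prime in an integer, each coordinate counts how often a coatom can
be divided out.

Linear $L$-algebras have since been studied further. Properzi and Qin \cite{PQ}
determine the simple ones. Rump \cite{Rump23} describes noetherian linear
$KL$-algebras recursively and develops a prime factorization in their
self-similar closures. We have not been able to consult the text of
\cite{Rump23}, so we claim no priority for the existence of an explicit
bijection. The proofs below do not depend on any cited result.

\section{Preliminaries}

\begin{defn}
An \emph{$L$-algebra} is a set $X$ with a binary operation satisfying
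\eqref{eq:cycloid} and an element $e$ such that, for all $x,y\in X$,
\[
e\cdot x=x,\qquad x\cdot e=x\cdot x=e,\qquad
x\cdot y=y\cdot x=e\implies x=y.
\]
\end{defn}

We write $x\preceq y$ if $x\cdot y=e$, and reserve $\leq$ for the usual order on
integers and integer vectors. Two special cases of \eqref{eq:cycloid} will be
used:
\begin{align}
y\preceq x&\implies (x\cdot y)\cdot(x\cdot z)=y\cdot z,\label{eq:shift}\\
y\preceq z&\implies x\cdot y\preceq x\cdot z.\label{eq:monotone}
\end{align}
By \eqref{eq:monotone} the relation $\preceq$ is transitive. Hence it is a partial
order with greatest element $e$, called the \emph{natural order}.

\section{Linear $L$-algebras}

\begin{defn}
An $L$-algebra is \emph{linear} if its natural order is total.
\end{defn}

Number the elements of a linear $L$-algebra of size $n+1$ from the top down by
$C_n=\{0,1,\dots,n\}$. Isomorphisms preserve this numbering. Therefore the
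isomorphism classes correspond to the set $\LL_n$ of operations on $C_n$ such
that, for all $x,y,z\in C_n$,
\begin{enumerate}
\item[(L1)] $0\cdot y=y$, and $x\cdot y=0$ if and only if $y\leq x$;
\item[(L2)] $(x\cdot y)\cdot(x\cdot z)=y\cdot z$ whenever $x\leq y$.
\end{enumerate}
Indeed, \eqref{eq:cycloid} is symmetric in $x$ and $y$, and under (L1) it reduces
to (L2) when $x\leq y$. We call the map $y\mapsto x\cdot y$ \emph{row $x$}.

Let $n\geq1$. Take a subset $A\subseteq[n-1]$, put $p=n-|A|\geq1$, and take
$Y\in\LL_{p-1}$, with operation $\circ$. Let $f\colon C_n\to C_n$ vanish on $C_p$
and map $\{p+1,\dots,n\}$ increasingly onto $A$. Since $f(n)<n$ and $f$ is
strictly increasing on $\{p,\dots,n\}$, we have $f(x)<x$ for all $x\geq p$. So the
formula
\begin{equation}
\label{eq:table}
x\cdot y=
\begin{cases}
x\circ y & \text{if } x,y<p,\\
y & \text{if } x<p\leq y,\\
f(x)\cdot f(y) & \text{if } p\leq x
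\end{cases}
\end{equation}
defines, one row after another, an operation on $C_n$. We denote it by $X(A,Y)$.

\begin{pro}
\label{pro:linear}
The map $(A,Y)\mapsto X(A,Y)$ is a bijection from the set of these pairs
onto $\LL_n$.
\end{pro}

\begin{proof}
\emph{The operation $X(A,Y)$ lies in $\LL_n$.}
Condition (L1) is clear for $x<p$. For $x\geq p$ it follows by induction on $x$,
since $f(y)\leq f(x)$ if and only if $y\leq x$.

We prove (L2) by induction on $x$ as well. If $p\leq x\leq y$, then (L2) for
$(x,y,z)$ is, by \eqref{eq:table}, the same equation as (L2) for
$(f(x),f(y),f(z))$, and $f(x)<x$. If $x<p$, then row $x$ maps $C_{p-1}$ into itself
and fixes all other elements. Thus (L2) is trivial for $y,z\geq p$ and is
inherited from $Y$ for $y,z<p$. Both sides equal $z$ for $y<p\leq z$, and both
equal $0$ for $z<p\leq y$.

\emph{Surjectivity.}
Let $X\in\LL_n$. For $x\leq y<z$ we have $(x\cdot y)\cdot(x\cdot z)=y\cdot z\neq0$,
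so $x\cdot y<x\cdot z$. That is, row $x$ is strictly increasing on
$\{x,\dots,n\}$. Define
\[
p=\min\{x\in C_n: x\cdot n<n\}.
\]
The minimum exists because $n\cdot n=0$, and $p\geq1$ because $0\cdot n=n$.

Let $x<p$. Then $x\cdot n=n$, and so
\[
(x\cdot p)\cdot n=(x\cdot p)\cdot(x\cdot n)=p\cdot n<n.
\]
The minimality of $p$ gives $x\cdot p\geq p$. Hence row $x$ is a strictly
increasing map of $\{p,\dots,n\}$ into itself, and is the identity there. For
$y<p$ it follows that $x\cdot y<x\cdot p=p$. Thus $C_{p-1}$ is a subalgebra
$Y\in\LL_{p-1}$, and the first two lines of \eqref{eq:table} hold.

Row $p$ vanishes on $C_p$, is strictly increasing from $p$ on, and ends below $n$.
It is therefore the map $f$ attached to the $(n-p)$-element set
$A=\{p\cdot y:y>p\}\subseteq[n-1]$. For $x\geq p$, condition (L2) gives
$x\cdot y=(p\cdot x)\cdot(p\cdot y)$, which is the third line of
\eqref{eq:table}. So $X=X(A,Y)$.

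\emph{Injectivity.}
In $X(A,Y)$ we have $x\cdot n=n$ for $x<p$, while $p\cdot y=0\cdot f(y)=f(y)$ and
$f(n)<n$. So the procedure just described returns the original $p$, $A$ and $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
For $n\geq1$, a partition of $[n]$ consists of the block $A\cup\{n\}$ containing
$n$, where $A\subseteq[n-1]$, together with a partition of $[n-1]\setminus A$. The
latter set has $p-1$ elements, where $p=n-|A|$. Let
$\iota\colon[p-1]\to[n-1]\setminus A$ be the increasing bijection. Let $\Pi$ send
the only member of $\LL_0$ to the empty partition, and put
\[
\Pi(X(A,Y))=\bigl\{A\cup\{n\}\bigr\}\cup\bigl\{\iota(S):S\in\Pi(Y)\bigr\}.
\]
By Proposition \ref{pro:linear} and induction on $n$, the map $\Pi$ is a bijection
from $\LL_n$ onto the set of partitions of $[n]$.
\end{proof}

\begin{exa}
For $n=3$ an operation is determined by three products, and $\Pi$ is as follows.
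\[
\begin{array}{c|ccccc}
(1\cdot2,\ 1\cdot3,\ 2\cdot3)&(1,2,1)&(2,3,1)&(2,3,2)&(1,3,3)&(2,3,3)\\
\hline
\Pi&123&13|2&1|23&12|3&1|2|3
\end{array}
\]
\end{exa}

The bijection also refines the count. An element $y\in C_n$ is \emph{invariant} if
$x\cdot y=y$ for all $x<y$. The invariant elements of $X(A,Y)$ are $p$ and those
of $Y$, because $p\cdot y=f(y)<y$ for $y>p$. By induction, the number of non-zero
invariant elements of $X$ is the number of blocks of $\Pi(X)$. So the members of
$\LL_n$ with exactly $k$ such elements are counted by the Stirling number $S(n,k)$
of the second kind.

\section{Regular $L$-algebras}

\begin{defn}
An $L$-algebra $X$ is \emph{regular} if
\begin{enumerate}
\item[(R1)] $((x\cdot y)\cdot z)\cdot((y\cdot x)\cdot z)=((x\cdot y)\cdot z)\cdot z$
for all $x,y,z\in X$, and
\item[(R2)] whenever $x\preceq y$, some $z\succeq x$ satisfies $z\cdot x=y$.
\end{enumerate}
\end{defn}

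Let $\N^{(\omega)}$ be the set of finitely supported sequences of non-negative
integers, with unit vectors $\varepsilon_i$. Put
\[
a\cdot b=\max(b-a,0),
\]
where the maximum is taken in each coordinate. Then
$(a\cdot b)\cdot(a\cdot c)=\max(a,b)\cdot c$ is symmetric in $a$ and $b$. So
$\N^{(\omega)}$ is an $L$-algebra with $e=0$, in which $a\preceq b$ means
$b\leq a$.

\begin{defn}
An \emph{infinite-dimensional Young diagram} is a finite non-empty set
$D\subseteq\N^{(\omega)}$ such that $0\leq b\leq a\in D$ implies $b\in D$. Two
diagrams are \emph{conjugate} if they differ by a permutation of the coordinates.
\end{defn}

This is the definition of \cite{DMV} with all signs reversed. The two parts of the
next lemma are \cite[Proposition 14]{Rump08} and \cite[Lemma 5.8]{DMV}. We include
their brief proofs, the second of which is the argument of \cite{DMV}.

\begin{lem}
\label{lem:regular}
Let $X$ be a finite regular $L$-algebra and $x,y,p\in X$.
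\begin{enumerate}
\item $y\preceq x\cdot y$.
\item If $x\preceq p\neq e$, then $p\cdot x\neq x$.
\end{enumerate}
\end{lem}

\begin{proof}
For the triple $(x,e,y)$, condition (R1) reads $y\cdot(x\cdot y)=y\cdot y=e$. This
is (1). By (1) and (R2), the map $z\mapsto z\cdot x$ sends the finite set
$\{z:z\succeq x\}$ onto itself. It is thus injective on that set, and
$p\cdot x\neq e\cdot x=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
\emph{Diagrams are regular.}
A diagram $D$ is a subalgebra of $\N^{(\omega)}$, since $a\cdot b\leq b$. Condition
(R1) can be checked in each coordinate, where $x\cdot y=0$ or $y\cdot x=0$. In the
first case both sides vanish, and in the second they are identical. For (R2), take
$z=x-y$.

\emph{Coordinates.}
Let $X$ be a finite regular $L$-algebra. Let $p_1,\dots,p_m$ be its
\emph{coatoms}, the maximal elements of $X\setminus\{e\}$, and write
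$\sigma_i(x)=p_i\cdot x$. By Lemma \ref{lem:regular}, the sequence
$x,\sigma_i(x),\sigma_i^2(x),\dots$ increases strictly for as long as its terms are
$\preceq p_i$. We may therefore define
\[
v_i(x)=\min\{k\geq0:\sigma_i^k(x)\not\preceq p_i\},\qquad
v(x)=(v_1(x),\dots,v_m(x),0,0,\dots).
\]
Note that $v(x)=0$ if and only if $x$ lies below no coatom, that is, $x=e$. We
claim that
\begin{equation}
\label{eq:step}
v(p_j\cdot x)=\varepsilon_j\cdot v(x)\qquad(x\in X,\ j\in[m]).
\end{equation}

Consider the $j$-th coordinate. If $v_j(x)>0$, then $v_j(p_j\cdot x)=v_j(x)-1$ by
definition. If $v_j(x)=0$, then $v_j(p_j\cdot x)=0$ because
$x\preceq p_j\cdot x$.

Now let $i\in[m]$ with $i\neq j$. Since $p_i\preceq p_j\cdot p_i\neq e$, we have
$p_j\cdot p_i=p_i$, and likewise $p_i\cdot p_j=p_j$. So \eqref{eq:cycloid} says
that $\sigma_i$ and $\sigma_j$ commute. Moreover, for all $y\in X$,
\[
y\preceq p_i\iff\sigma_j(y)\preceq p_i,
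\]
by \eqref{eq:monotone} in one direction and by $y\preceq\sigma_j(y)$ in the other.
Taking $y=\sigma_i^k(x)$ gives $v_i(p_j\cdot x)=v_i(x)$. This proves
\eqref{eq:step}.

\emph{The map $v$ is an isomorphism onto a diagram.}
We show that $v(x\cdot y)=v(x)\cdot v(y)$ for all $y$, by downward induction on $x$
in the natural order. The case $x=e$ is clear. Otherwise choose $j$ with
$x\preceq p_j$. Then $p_j\cdot x$ is strictly above $x$, and
$v(x)\preceq\varepsilon_j$. Using in turn \eqref{eq:shift} in $X$, the induction
hypothesis, \eqref{eq:step}, and \eqref{eq:shift} in $\N^{(\omega)}$, we obtain
\begin{align*}
v(x\cdot y)&=v\bigl((p_j\cdot x)\cdot(p_j\cdot y)\bigr)
=v(p_j\cdot x)\cdot v(p_j\cdot y)\\
&=(\varepsilon_j\cdot v(x))\cdot(\varepsilon_j\cdot v(y))=v(x)\cdot v(y).
\end{align*}
If $v(x)=v(y)$, then $v(x\cdot y)=v(y\cdot x)=0$. Hence $x\cdot y=y\cdot x=e$ and
$x=y$. Finally, by \eqref{eq:step}, the set $v(X)$ is closed under lowering a
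positive coordinate by one. It is therefore a diagram.

\emph{Uniqueness.}
Conjugate diagrams are clearly isomorphic. For the converse, observe that the
coatoms of a diagram $D$ are the unit vectors $\varepsilon_i\in D$, and that all
coordinates with $\varepsilon_i\notin D$ vanish on $D$. The function attached
above to the coatom $\varepsilon_i$ is $a\mapsto a_i$, and it was defined in terms
of the operation alone. So an isomorphism $\varphi\colon D\to D'$ of diagrams
matches the coatoms, say $\varphi(\varepsilon_i)=\varepsilon_{\pi(i)}$, and
satisfies $\varphi(a)_{\pi(i)}=a_i$. Any extension of the finite bijection $\pi$ to
a permutation of all coordinates carries $D$ to $D'$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DMV}
C.~Dietzel, P.~Mench\'on and L.~Vendramin.
On the enumeration of finite $L$-algebras.
\emph{Math. Comp.} 92, 2023.
Statement numbers refer to the preprint arXiv:2206.04955.

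\bibitem{PQ}
S.~Properzi and Y.~Qin.
$L$-algebras and their ideals: from simplicity to semidirect products.
Preprint, arXiv:2512.08579, 2025.

\bibitem{Rump05}
W.~Rump.
A decomposition theorem for square-free unitary solutions of the quantum
Yang--Baxter equation.
\emph{Adv. Math.} 193:40--55, 2005.

\bibitem{Rump08}
W.~Rump.
$L$-algebras, self-similarity, and $\ell$-groups.
\emph{J. Algebra} 320:2328--2348, 2008.

\bibitem{Rump23}
W.~Rump.
Linear $L$-algebras and prime factorization.
\emph{Studia Logica} 111, 2023.

\end{thebibliography}

\end{document}
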